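\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\zh}{\widehat{\mathbb Z}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Sp}{Sp}
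\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}

\title[Hyperelliptic Jacobians with Non-Maximal Galois Action]{Counting Hyperelliptic Jacobians with Non-Maximal Galois Action over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landesman, Swaminathan, Tao, and Xu studied four standard families of hyperelliptic curves over a number field $K$. They showed that among the members of height at most $B$, the proportion whose Jacobian has non-maximal adelic Galois image decays faster than any power of $\log B$. We prove that this proportion is asymptotic to $cB^{-[K:\QQ]}$ with $c>0$, with a power-saving error term. This holds for every $K$, every genus $g\ge2$, all four families, and both integral and rational parameters. The main term counts the curves with an extra rational Weierstrass point. One step uses the recent uniform Bombieri--Lang theorem; in large genus we also give a proof that avoids it.
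\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $K$ be a number field of degree $k$ with absolute Galois group $G_K$, and let $J$ be the Jacobian of a curve of genus $g$ over $K$. The torsion of $J$ affords a representation
\[
\rho_J\colon G_K\to\GSp_{2g}(\zh).
\]
When $J$ moves in a family, one expects the image to be as large as the family permits for most members, and one would like to count the exceptions.

For elliptic curves, the exceptions were shown to have density zero by Duke~\cite{Duke} at prime level and by Jones~\cite{Jones} and Zywina~\cite{ZyEll} adelically. Grant~\cite{Grant} sharpened Duke's theorem to an asymptotic formula. In higher genus, Hall and Kowalski~\cite{Hall} showed that most hyperelliptic Jacobians have surjective mod-$\ell$ representation for all large $\ell$. Landesman, Swaminathan, Tao, and Xu then proved that in four standard families of hyperelliptic curves, the adelic image is maximal outside a proportion $O((\log B)^{-A})$ of the members of height at most $B$, for every $A$~\cite[Theorem 1.2]{LSTX}. They deduced this from their general theorem on rational families~\cite{LSTX2}; see also~\cite{ZyFam}.

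The mod-$2$ part of the problem is van der Waerden's problem on the Galois group of a random polynomial. For monic polynomials over $\ZZ$ of degree $n\ge3$, Chela~\cite{Chela} counted the reducible ones, and Bhargava~\cite{Bh} proved that a proportion $O(B^{-1})$ have Galois group other than $S_n$. Building on this and on work of Chow and Dietmann~\cite{CD}, Anderson et al.~\cite{Eight} showed that the reducible polynomials dominate for $n\ge40$. This is now known for all $n\ge3$; see Ben-Porath~\cite{BP}, who obtains much stronger bounds from the uniform Bombieri--Lang theorem of Alp\"oge et al.~\cite{UBL}, and who also describes work of Entin.

The adelic problem has two further difficulties. All primes $\ell$ must be treated at once, with a saving better than the large sieve provides. Moreover, when $K\ne\QQ$, the image fails to be maximal whenever the discriminant is a square times \emph{any} rational number.

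\subsection{Main Results}
We use the families and heights of~\cite{LSTX}.

\begin{definition}
Let $g\ge2$ and $i\in\{1,2,3,4\}$. Put $n=2g+1$ if $i$ is odd and $n=2g+2$ if $i$ is even. Put $r=n$ if $i\le2$ and $r=n-1$ if $i\ge3$. For $u=(a_0,\dots,a_{r-1})\in\Aff^r$, let
\[
f_u=x^n+a_{r-1}x^{r-1}+\dots+a_0.
\]
Let $W\subset\Aff^r$ be the open set where the discriminant $\Delta(f_u)$ is nonzero, and let $J_u$ be the Jacobian of $y^2=f_u(x)$.
\end{definition}

Let $G\subset\GSp_{2g}(\zh)$ consist of the matrices whose multiplier is a value of the cyclotomic character of $K$ and whose reduction modulo $2$ lies in $S_n\subset\Sp_{2g}(\FF_2)$. Put $\delta_\QQ=2$, and $\delta_K=1$ for $K\ne\QQ$. By~\cite[Theorem 1.2]{LSTX}, the image of $\rho_{J_u}$ is a subgroup of $G$ of index at least $\delta_K$. We call $u$ \emph{maximal} if the index equals $\delta_K$. We write $\|u\|$ for the largest absolute value of a conjugate of a coordinate of $u$, and $\Ht$ for the absolute multiplicative height on $\PP^r$.

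\begin{theorem}\label{main}
For every number field $K$ of degree $k$, every $g\ge2$, and every $i\in\{1,2,3,4\}$, there are positive constants $c,c',\eta$ such that
\begin{align*}
\frac{|\{u\in W(K)\cap\OO_K^r:\|u\|\le B,\ u\text{ is maximal}\}|}{|\{u\in W(K)\cap\OO_K^r:\|u\|\le B\}|}&=1-\frac{c}{B^{k}}+O(B^{-k-\eta}),\\
\frac{|\{u\in W(K):\Ht(u)\le B,\ u\text{ is maximal}\}|}{|\{u\in W(K):\Ht(u)\le B\}|}&=1-\frac{c'}{B^{k}}+O(B^{-k-\eta}).
\end{align*}
If $K$ has signature $(s_1,s_2)$ and discriminant $d_K$, then
\begin{equation}\label{constant}
c=\frac{|d_K|^{1/2}}{2^{s_1}(2\pi)^{s_2}}\sum_{\alpha\in\OO_K}\operatorname{Prob}\big(\|x_1\alpha+\dots+x_{r-1}\alpha^{r-1}\|\le1\big),
\end{equation}
where the $x_j$ are independent and uniform in $\{x\in K\otimes\mathbb R:\|x\|\le1\}$.
\end{theorem}

The constants $c$ and $c'$ count the $u$ for which $f_u$ has a root in $K$. Our other two theorems show that all remaining exceptions are rarer by a power of $B$. Both apply to either ordering. Call a separable polynomial $f\in K[x]$ \emph{entangled} if
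\[
\Delta(f)\in\pm\QQ^{\times2}\quad(K=\QQ),\qquad\qquad\sqrt{\Delta(f)}\in K^{\cyc}\quad(K\ne\QQ).
\]

\begin{theorem}\label{reduction}
The proportion of $u$ such that $u$ is not maximal, $f_u$ has no root in $K$, and $f_u$ is not entangled is $O(B^{-12k/11})$. If $K=\QQ$ and both $g$ and $i$ are even, the last condition may be omitted.
\end{theorem}

\begin{theorem}\label{entangled}
For every $\eps>0$, the proportion of $u$ such that $f_u$ is entangled is $O(B^{-k(r-1)/2+\eps})$.
\end{theorem}

\begin{remark}\label{dependence}
Theorem~\ref{entangled} is the only place where we use the uniform Bombieri--Lang theorem. We quote it from~\cite{BP}, where it is reported that the proof is available in Lean but not in conventional form; we have not examined that proof. Theorem~\ref{reduction} does not depend on it. Neither does Theorem~\ref{main} in the following two cases:
\begin{enumerate}
\item $K$ and $i$ are arbitrary and $g\ge10^5$ (see Proposition~\ref{sieve});
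\item $K=\QQ$ and both $g$ and $i$ are even.
\end{enumerate}
\end{remark}

Section~\ref{groups} shows that every obstruction to maximality, other than a root or entanglement, comes from a cover of $W$ of degree at least $6$. In Section~\ref{covers} we count points on these covers, uniformly in the level, and prove Theorem~\ref{reduction}. Theorem~\ref{entangled} is proved in Section~\ref{disc}, and Theorem~\ref{main} in Section~\ref{final}. Section~\ref{open} discusses what remains open.

\section{Subgroups of the Monodromy Group}\label{groups}

In this section we fix notation and reduce maximality to conditions at the individual primes.

\subsection{Notation}
Put $\iota=0$ for the ordering by $\|u\|$ and $\iota=1$ for the ordering by $\Ht$. We use the following conventions.
\begin{itemize}
\item $V$ is the affine space of polynomials $f=a_nx^n+a_{r-1}x^{r-1}+\dots+a_0$, where $a_n=1$ if $\iota=0$ and $a_n$ is free if $\iota=1$. Its dimension is $m=r+\iota$. Note that $n\ge5$ and $r\ge4$.
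\item $U\subset V$ is the open set $a_n\Delta\ne0$, and $U(B)$ is the set of $f\in U(K)$ with coefficients in $\OO_K$ and $\|f\|\le B$.
\item $J_f$ is the Jacobian of $y^2=f/a_n$, and $H_f\subset G$ is its adelic Galois image.
\item For a closed subgroup $H\subset G$, we write $H(q)$ for its reduction modulo $q$, $H_2$ for its $2$-adic projection, and $H'$ for the closure of its commutator subgroup.
\item $B$ is large, $N=B^k$, and $|\pp|$ is the norm of an ideal $\pp$. Implied constants may depend on $g$, $K$, and $\eps$.
\item $\LL$ denotes a quantity of the form $(\log B)^{O(1)}$, whose exponent may increase from one occurrence to the next.
\end{itemize}
The denominators in Theorem~\ref{main} are $\asymp N^m$. A point of height at most $B$ has integral homogeneous coordinates with $\|\cdot\|\ll B$~\cite[\S13.4]{Serre}. For upper bounds it therefore suffices to count elements of $U(B)$.

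\subsection{A Criterion for Maximality}
Let $\Gamma=G\cap\Sp_{2g}(\zh)$. By A'Campo's theorem (see~\cite[Lemma 3.9]{LSTX}), the family has monodromy group $G$, and $\Gamma$ is the closure of the image of the braid group $\Br_n=\pi_1(W(\CC))$. The standard generators $\sigma_1,\dots,\sigma_{n-1}$ act as transvections. The Weil pairing shows that $H_f\Gamma=G$ for all $f\in U(K)$.

Put $P=\Gamma'$. This group is perfect, because the commutator subgroup of $\Br_n$ is perfect for $n\ge5$~\cite{GL}. We have
\[
P=P_2\times\prod_{\ell\ge3}\Sp_{2g}(\ZZ_\ell),
\]
where $P_2$ is an extension of $A_n$ by a pro-$2$ group. The quotient $\Gamma/P$ is a pro-$2$ group generated by the common image of the $\sigma_j$. Since $(\sigma_1\sigma_2)^6$ acts trivially on homology, $\Gamma/P$ is cyclic of order $2$ or $4$. When $n$ is even, the full twist, a word of length $n(n-1)$, also acts trivially. So the order is $2$ when $n\equiv2\pmod4$, that is, when $g$ and $i$ are even.

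\begin{lemma}\label{criterion}
Let $f\in U(K)$ and $H=H_f$. Suppose that $H_2\supset P_2$, that $H(\ell)=G(\ell)$ for every odd prime $\ell$, and that $f$ is not entangled. Then $[G:H]=\delta_K$. The last hypothesis is unnecessary if $K=\QQ$ and $n\equiv2\pmod4$.
\end{lemma}
\begin{proof}
The subgroup $H''\subset P$ surjects onto $P_2$. For odd $\ell$ it surjects onto $\Sp_{2g}(\FF_\ell)$, and hence onto $\Sp_{2g}(\ZZ_\ell)$ by the lifting theorem quoted in~\cite[proof of Lemma 3.4]{LSTX}. The only finite simple quotients of these factors are $A_n$ and the groups $\mathrm{PSp}_{2g}(\FF_\ell)$, respectively, and these are pairwise non-isomorphic. Goursat's lemma gives $H\supset P$.

Now $[G:H]=[\Gamma:H\cap\Gamma]$, and $H\cap\Gamma$ is the image of $G_{K^{\cyc}}$. If $K\ne\QQ$, this image contains an element inducing an odd permutation of the roots. Such an element generates $\Gamma/P$, so $H=G$.

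If $K=\QQ$, the index is at least $2$, and we may assume that $|\Gamma/P|=4$. Choose a symplectic basis beginning with the vanishing cycle of $\sigma_1$. The matrices $\operatorname{diag}(1_g,t1_g)$ then give a splitting $G/P\simeq\ZZ/4\ZZ\rtimes\zh^\times$, in which $t$ acts as multiplication by $t$. The commutator of $(a,t)$ and $(b,t')$ is $a(1-t')-b(1-t)$. The characters $a\bmod2$ and $t\bmod4$ of $H$ cut out $\QQ(\sqrt{\Delta(f)})$ and $\QQ(\sqrt{-1})$, so they are independent. Hence some commutator in $H/P$ equals $2$, and $[G:H]=2$.
\end{proof}

\subsection{A Lower Bound for the Index}

\begin{lemma}\label{index}
There is an integer $e\ge1$ such that the following hold for all $f\in U(K)$, with $H=H_f$.
\begin{enumerate}
\item If $f$ has no root in $K$ and $H_2\not\supset P_2$, then $[G(2^e):H(2^e)]\ge6$.
\item If $\ell$ is odd, every proper subgroup of $G(\ell)$ containing $H(\ell)$ has index at least $6$.
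\end{enumerate}
\end{lemma}
\begin{proof}
In (2), the group $\Sp_{2g}(\FF_\ell)$ is transitive on the cosets, and it has no nontrivial homomorphism to $S_5$.

For (1), note that $P_2$ is open in $\Sp_{2g}(\ZZ_2)$, so its Frattini subgroup is open~\cite[\S10.6]{Serre}. Choose $e$ such that no proper closed subgroup of $P_2$ surjects onto $P(2^e)$. A subgroup of $S_n$ of index at most $5$ contains $A_n$ or fixes a letter, so we may assume that $H(2)\supset A_n$. Let $Q\subset P_2$ be the preimage of $H(2^e)$. It contains $H_2''$, so it surjects onto $A_n$. It is a proper subgroup, since otherwise $H_2''$ would surject onto $P(2^e)$ and so equal $P_2$. If $[P_2:Q]\le5$, the perfect group $P_2$ acts on the cosets through $A_5$, which must be its unique simple quotient $A_n$. This is impossible, because $Q$ surjects onto that quotient and fixes a coset.
\end{proof}

\section{Proof of Theorem~\ref{reduction}}\label{covers}

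We cut $V$ into planes on which only $a_0$ and $a_1$ vary, and apply the determinant method on each plane. Chow and Dietmann~\cite{CD} used two-parameter slices in this way for subgroups of $S_n$. Here we need polynomial dependence on the level (Sections~\ref{det} and~\ref{res}) and control of the lines in each plane for all levels at once (Section~\ref{lines}). This handles the primes $\ell\le\LL$ in Section~\ref{small}. The larger primes are treated in Section~\ref{large}.

\subsection{The Determinant Method}\label{det}
The \emph{size} of a polynomial $F$ over $\OO_K$ is the larger of its total degree and $\log\|F\|$. The next result is a version of Salberger's global form~\cite{Sal} of Heath-Brown's determinant method~\cite{HB}; see~\cite{BCSSV} for a closely related treatment of thin sets. We give the proof because we need uniformity in $F$.

\begin{proposition}\label{determinant}
Let $j\in\{1,2\}$. Let $F\in\OO_K[T_1,\dots,T_j,Y]$ be absolutely irreducible, monic of degree $d$ in $Y$, and of size at most $\LL$. Let $\Sigma$ be the set of $t\in\OO_K^j$ with $\|t\|\le B$ such that $F(t,Y)$ has a simple root in $K$.
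\begin{enumerate}
\item If $j=1$, then $|\Sigma|\le\LL N^{1/d}$.
\item If $j=2$, then $\Sigma$ is covered by $\LL N^{2/\sqrt d}$ points and $\LL N^{1/\sqrt d}$ curves that are irreducible over $K$ and have degree at most $\LL$.
\end{enumerate}
\end{proposition}
\begin{proof}
For each $t\in\Sigma$ choose a simple root $y$. Then $y\in\OO_K$ and $\log\|y\|\le\LL$, so some prime $\pp_0$ with $|\pp_0|\le\LL$ does not divide $F_Y(t,y)$. At the cost of a factor $\LL$, we may assume that one $\pp_0$ serves for all our points $(t,y)$.

Put $R=N^{d^{-1/j}}$, and let $e_0$ be least with $|\pp_0|^{e_0}\ge R$. We claim that for $0\le e\le e_0$, the points in any one residue class modulo $\pp_0^e$ are zeros of a nonzero polynomial $Q\in K[T,Y]$ with $\deg_YQ<d$ and $\deg_TQ\le D$, where $D=\lceil\LL R|\pp_0|^{-e}\rceil$.

There are $s=d\binom{D+j}{j}$ admissible monomials, and their $T$-degrees sum to $\theta=\frac{j}{j+1}sD$. Let $\delta$ be the determinant of their values at any $s$ points of the class. We must show that $\delta=0$. If not, then
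\begin{equation}\label{upper}
\log|\mathrm N_{K/\QQ}\,\delta|\le\theta\log N+s\LL.
\end{equation}

Suppose that $s'$ of the points are congruent to one of them, $(t_0,y_0)$, modulo a prime $\pp$. On these points each monomial is an integral combination of the functions $(T-t_0)^aY^b$ with $b<d$. If $\pp\nmid F_Y(t_0,y_0)$, it is even a $\pp$-adically integral power series in $T-t_0$, by Hensel's lemma. Give the residue class the weight $w=1$ in the latter case and $w=d$ otherwise. When the functions in the expansion are ordered by degree in $T-t_0$, the $l$th has degree at least $(j!\,l/w)^{1/j}-j$. Hence every $s'\times s'$ minor formed from these points has valuation at least
\[
\tfrac{j}{j+1}(j!/w)^{1/j}(s')^{1+1/j}-js'.
\]
Let $n_\pp$ be the total weight of the zeros of $F$ modulo $\pp$. Laplace expansion, H\"older's inequality, and $j!\,s\ge dD^j$ give
\[
v_\pp(\delta)\ge\theta(d/n_\pp)^{1/j}-js,\qquad\text{and likewise}\qquad v_{\pp_0}(\delta)\ge e(\theta d^{1/j}-js).
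\]

By the effective form of Noether's theorem~\cite{Kal}, $F$ remains absolutely irreducible modulo all but $\LL$ primes. At the other primes of characteristic greater than $d$, at most $\LL|\pp|^{j-1}$ zeros have weight $d$. The Lang--Weil estimate, whose constants are polynomial in the degree~\cite{CM}, therefore gives $n_\pp\le|\pp|^j(1+\LL|\pp|^{-1/2})$. We sum over such primes $\pp\ne\pp_0$ with $\LL\le|\pp|\le D$, add the contribution of $\pp_0$, and compare with~\eqref{upper}. By Mertens' theorem,
\[
d^{1/j}\big(\log(D|\pp_0|^e)-O(\log\log B)\big)\le\log N+\LL/D.
\]
This is false if the power of $\log B$ in the definition of $D$ is large enough, which proves the claim.

The resultant $\Res_Y(F,Q)$ is nonzero, has degree at most $\LL R|\pp_0|^{-e}$, and vanishes at each $t$ from the class. Taking $e=0$ proves (1).

For (2), we have attached a plane curve to each residue class. Given $t\in\Sigma$ and $0\le e\le e_0$, choose a $K$-irreducible component $C_e$ through $t$ of the curve attached to the class of $(t,y)$ modulo $\pp_0^e$. If $C_0=\dots=C_{e_0}$, then $t$ lies on one of the $\LL R$ components of the curve for $e=0$, and this component has degree at most $\LL$. Otherwise $t\in C_{e-1}\cap C_e$ with $C_{e-1}\ne C_e$ for some $e$. At most $d|\pp_0|^{2e}$ classes occur modulo $\pp_0^e$, and by B\'ezout's theorem each yields at most $\LL R^2|\pp_0|^{-2e}$ such points. Summing over $e$ gives $\LL R^2$.
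\end{proof}

\begin{corollary}\label{curves}
A plane curve that is irreducible over $K$ and has degree $d$ with $2\le d\le\LL$ contains at most $\LL N^{1/2}$ points $t\in\OO_K^2$ with $\|t\|\le B$.
\end{corollary}
\begin{proof}
If there are more than $d^2$ such points, the curve is absolutely irreducible and is determined by them, so it has an equation of size $\LL$. After a shear with integer coefficient at most $d$ and a rescaling of one variable, the equation is monic of degree $d$ in that variable. Multiple roots account for at most $\LL$ points, and Proposition~\ref{determinant}(1) bounds the rest.
\end{proof}

\subsection{Resolvents of Polynomial Size}\label{res}
Let $M\subset G$ be the preimage of a subgroup of $G(q)$ of index $d$, and let $X_M\to U$ be the corresponding finite \'etale cover. If $H_f$ lies in a conjugate of $M$, then $f$ lifts to $X_M(K)$.

\begin{lemma}\label{resolvent}
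There is a list of $q^{O(1)}$ regular functions on $X_M$ whose characteristic polynomials $F$ lie in $\OO_K[V][Y]$ and have size $q^{O(1)}$, such that for each $f\in U(K)$ at least one of the polynomials $F(f,Y)$ is separable.
\end{lemma}
\begin{proof}
Embed the $2g$th power of the relative Jacobian in $\PP^s\times U$ over $\QQ$, and let $T$ be its $q$-torsion. Addition is given by a fixed finite system of polynomial formulas, at least one of which is valid at each point. Multiplication by $q$ takes $O(\log q)$ additions, each of which multiplies the size of the formulas by $O(1)$. So $T$ is cut out in $\PP^s\times U$ by equations of size $q^{O(1)}$.

Let $C(f;\lambda)$ be the primitive integral equation of the closure of the set of pairs $(f,\lambda)$ such that the linear form $\lambda$ vanishes somewhere on $T_f$. In a fixed product of projective spaces, degrees and heights grow polynomially under intersection and projection, by the arithmetic B\'ezout inequalities~\cite{DKS}. Hence $C$ has size $q^{O(1)}$. Since $T\to U$ is finite \'etale, the Chow form $\prod_{x\in T_f}\lambda(x)$ defines a morphism from $U$ to a projective space. The coefficients of $C$ represent this morphism and have no common factor, so $C(f;\cdot)$ is a nonzero multiple of the Chow form for every $f\in U$.

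Given $f\in U(K)$, choose linear forms $\lambda_0,\lambda_1$ with integer coefficients bounded by $q^{O(1)}$ such that $\lambda_1/\lambda_0$ is defined and injective on $T_f$. Rescaling $C(\cdot\,;Y\lambda_0-\lambda_1)$ shows that the function $z=C(\cdot\,;\lambda_0)\lambda_1/\lambda_0$ on $T$ satisfies a monic equation over $\ZZ[V]$ of size $q^{O(1)}$. The Galois cover of $U_K$ with group $G(q)$ is a component of $T_K$. For some positive integer $b\le q^{O(1)}$, the function $y=\prod_{\gamma\in M(q)}(b-z^\gamma)$ on $X_M$ separates the points over $f$. It is integral over $\OO_K[V]$. Above any complex point $f_1$, its values are at most $(2+|f_1|)^{q^{O(1)}}$ in absolute value. Cauchy's estimates now bound the size of its characteristic polynomial. There are $q^{O(1)}$ choices of $(\lambda_0,\lambda_1,b)$.
\end{proof}

\subsection{Monodromy along Lines}\label{lines}
The \emph{index} of a polynomial is its degree minus its number of distinct roots. Let $f\in V(\CC)$ have degree $n$, and let $l\ne0$ be a polynomial of degree at most $1$. We call the line $\{f+\lambda l:\lambda\in\CC\}$ \emph{good} if no member has index at least $3$ and at most one member has index $2$.

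\begin{lemma}\label{braid}
If $\Lambda=\{f+\lambda l\}$ is good and $l$ is coprime to $f$, then $\pi_1(\Lambda\cap U)\to\Br_n$ is surjective.
\end{lemma}
\begin{proof}
The roots of $f+\lambda l$ form the fiber over $\lambda$ of the degree-$n$ map $\phi=-f/l$. Join a base point to the finite critical values by paths that meet only at the base point. Over such a path, a critical point of local degree $e$ lies on a star with $e$ legs, whose tips are roots over the base point. The loop around the critical value acts by rotating each of these stars one step. Different stars meet only at tips. Their union is connected and contains all the roots, because the monodromy of $\phi$ is transitive.

A member of index $1$ thus contributes the half twist $\sigma_e$ along an arc $e$. A member of index $2$, if there is one, contributes an element $\tau$ supported near two disjoint arcs or near a star with three legs. These have at most four tips. As $n\ge5$, connectedness provides an arc $e$ of the first kind with exactly one endpoint among these tips. We can write $\tau=\sigma_a\sigma_b$, where the arc $a$ shares one endpoint with $e$ and the arc $b$ is disjoint from $e$. (For a three-legged star, $a$ and $b$ join consecutive tips along the legs, starting from the tip on $e$.) Then $\sigma_e$ commutes with $\sigma_b$ and satisfies the braid relation with $\sigma_a$, so
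\[
\sigma_e\tau\sigma_e\tau^{-1}\sigma_e^{-1}=\sigma_e\sigma_a\sigma_e\sigma_a^{-1}\sigma_e^{-1}=\sigma_a.
\]
Hence the image contains $\sigma_a$ and $\sigma_b$ as well. It therefore contains the half twists along the edges of an embedded tree through all the roots, and these generate $\Br_n$~\cite{Serg}.
\end{proof}

Let $Z\subset V$ be the Zariski closure of the union of the lines $\{f+\lambda l\}$ as above that are not good. This set is defined over $\QQ$ and does not depend on any cover.

\begin{lemma}\label{badlines}
We have $Z\ne V$, and every hyperplane contained in $Z$ has the form $a_j=0$. On such a hyperplane with $0<j<n$, the line $\{f+\lambda\}$ is good for all $f$ outside a proper closed subset.
\end{lemma}
\begin{proof}
The degree-$n$ polynomials of index at least $e$ have codimension $e$ in $V$, for $e\le3$. So a general plane $\{f+sx+t\}$ contains no polynomial of index at least $3$ and finitely many of index $2$. It contains only finitely many lines that are not good, whence $Z\ne V$.

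The set $Z$, and therefore each of its components, is stable under $f(x)\mapsto t^{-n}f(tx)$, and also under scalars if $\iota=1$. The only stable hyperplanes are the coordinate hyperplanes.

For the last assertion it suffices to find one $f$ on the hyperplane with $n-1$ distinct critical values. If $j\ne1$, take $x^n+x$. If $j=1$, take $x^n+\beta x^3+x^2$ with $\beta\ne0$ small. Indeed, for $\beta=0$ the critical points are simple, and two distinct ones have the same value only if they are negatives of each other. The term $\beta x^3$ separates such pairs to first order.
\end{proof}

\subsection{The Small Primes}\label{small}

\begin{proposition}\label{smallprimes}
Let $q\le\LL$, and let $M\subset G$ be the preimage of a subgroup of $G(q)$ of index $d\ge6$, with $M\Gamma=G$. The number of $f\in U(B)$ such that $f$ has no root in $K$ and $H_f$ lies in a conjugate of $M$ is at most $\LL N^{m-3/2+1/\sqrt6}$.
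\end{proposition}
\begin{proof}
By Lemma~\ref{resolvent}, we may fix a polynomial $F$ from the list and count only those $f$ for which $F(f,Y)$ is separable. For these $f$ it has a simple root in $K$. Since $\Gamma$ is transitive on $G/M$, the restriction of $F$ to a line through $f$ as in Lemma~\ref{braid} is absolutely irreducible.

First consider $f\in Z$. Components that have codimension at least $2$, or are not defined over $K$, contribute $O(N^{m-2})$. A geometrically irreducible hypersurface of degree at least $2$ has a finite linear projection onto $\Aff^{m-1}$ under which its rational points map to a thin set. By Cohen's theorem~\cite[\S13.1]{Serre}, it contributes $O(N^{m-3/2}\log N)$. The hyperplanes $a_0=0$ and $a_n=0$ contribute nothing. On any other hyperplane in $Z$, we apply Lemma~\ref{badlines} and then Proposition~\ref{determinant}(1) to each of the $O(N^{m-2})$ lines $\{f+\lambda\}$. This gives $\LL N^{m-2+1/d}$.

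Now consider $f\notin Z$. These lie on $O(N^{m-2})$ planes $\{f+sx+t\}$. The restriction of $F$ to such a plane is absolutely irreducible, since the plane contains the good line $\{f+\lambda\}$. Apply Proposition~\ref{determinant}(2). Each resulting curve of degree at least $2$ contributes $\LL N^{1/2}$, by Corollary~\ref{curves}.

Suppose that one of the curves is a line $\{f+\lambda l\}$ containing at least two of the polynomials being counted, one of which is $f$. It is good because $f\notin Z$. Also $l\in K[x]$ is coprime to $f$, because $f$ has no root in $K$. Parametrize the line by $a_0$ or $a_1$, and rescale $Y$ to clear denominators, which keeps the size at most $\LL$. By Proposition~\ref{determinant}(1), the line contributes $\LL N^{1/d}$.

Each plane thus contributes $\LL(N^{2/\sqrt d}+N^{1/\sqrt d+1/2})\le\LL N^{1/2+1/\sqrt6}$.
\end{proof}

\subsection{The Large Primes}\label{large}
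For a prime $\pp$ of good reduction of $J=J_f$, let $\Phi_\pp$ be the multiplicative group generated by the eigenvalues of Frobenius. We call $\pp$ \emph{generic} if $\Phi_\pp$ is free of rank $g+1$. We use three known results.
\begin{enumerate}
\item[(A)] (Zywina~\cite[Corollary 1.5]{ZyEff}.) If $\operatorname{End}(J_{\overline K})=\ZZ$ and $\pp$ is generic, then the $\ell$-adic image is $\GSp_{2g}(\ZZ_\ell)$ for all $\ell\ge C\max(k,h(J),|\pp|)^C$ unramified in $K$. Here $h$ is the Faltings height and $C=C(g)$.
\item[(B)] (\cite[Proposition 2.6]{ZyEff}.) The lattice of multiplicative relations among the $2g$ Frobenius eigenvalues belongs to a finite list that is independent of $J$ and $\pp$.
\item[(C)] (Lemke Oliver and Smith~\cite[Theorem 1.9]{LOS}.) Fix $d_0$ and $0<\eps<1$. Among the nontrivial Galois extensions $L/K$ of degree at most $d_0$ with $|d_L|\le D$, all but $O(D^{2\eps})$ satisfy
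\[
\Big|\sum_{|\pp|\le x}\psi(\operatorname{Frob}_\pp)\Big|\le\frac{x}{\log x}\exp\big(-c_0\sqrt{\log x}\big)\qquad\text{for all }x\ge(\log D)^{2+d_0/(2\eps)}
\]
and all faithful irreducible characters $\psi$ of $\Gal(L/K)$. The sum is over unramified primes, and $c_0=c_0(\eps,d_0,K)>0$.
\end{enumerate}

\begin{proposition}\label{largeprimes}
There is a constant $C_1$ such that all but $O(N^{m-2})$ of the $f\in U(B)$ with $(H_f)_2\supset P_2$ satisfy $H_f(\ell)=G(\ell)$ for every prime $\ell>(\log B)^{C_1}$.
\end{proposition}
\begin{proof}
For such $f$ the geometric endomorphism ring is $\ZZ$, because $P_2$ is open in $\Sp_{2g}(\ZZ_2)$. Also $h(J_f)\ll\log B$. By (A), it suffices to find a generic prime of norm at most $\LL$.

Write the Frobenius eigenvalues as $\pi_j$ and $|\pp|/\pi_j$ for $1\le j\le g$. By (B), a non-generic prime satisfies one of finitely many relations $|\pp|^{e_0}\prod_j\pi_j^{e_j}-1=0$ with $(e_1,\dots,e_g)\ne0$. Multiply the left sides together, along with their Weyl conjugates. This gives a conjugation-invariant regular function $R$ on $\GSp_{2g}$ over $\ZZ$ that vanishes at all non-generic Frobenius elements, but does not vanish identically on any fiber of the multiplier. Each coset of $P_2$ in $G_2$ is Zariski dense in such a fiber. By compactness, there is a fixed $e$ such that every coset contains an element with $R\not\equiv0\pmod{2^e}$.

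Let $\varphi$ be the indicator function of $R\not\equiv0$ on $H_f(2^e)$, and let $\overline\varphi$ be its average over the cosets of $P(2^e)$. Then $\overline\varphi\gg1$ everywhere. The difference $\overline\varphi-\varphi$ is a combination, with bounded coefficients, of irreducible characters $\psi$ that are nontrivial on $P(2^e)$. The field cut out by such a $\psi$ contains the roots of $f$. Indeed, otherwise the image of $\ker\psi$ in $S_n$ would contain $A_n$. Then $H_f(2^e)/\ker\psi$ would be a $2$-group, and $\psi$ would be trivial on the perfect group $P(2^e)$.

The field $K(J_f[2^e])$ has bounded degree and is unramified over $K$ outside the $O(\log B)$ primes dividing $2a_n\Delta(f)$. Its discriminant is therefore $B^{O(1)}$. Apply (C) with $\eps$ small and with $x$ a large power of $\log B$. If there is no generic prime of norm at most $x$, the sum of $\overline\varphi-\varphi$ over Frobenius elements up to $x$ is $\gg x/\log x$. So one of the characters $\psi$ cuts out an exceptional field. It follows that a root $\alpha$ of $f$ generates one of $O(B^{1/2})$ extensions $E/K$ of degree $n$.

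Fix $E$, $a_n$, and $a_0$. The integer $a_n\alpha$ of $E$ has relative norm $\pm a_n^{n-1}a_0\ne0$, and its conjugates are $O(B)$. By the divisor bound, it generates one of $O(B^\eps)$ ideals. Each has at most $\LL$ generators of this size, uniformly in $E$, since the logarithmic embeddings of units of bounded degree are uniformly discrete. As $a_n$ and $\alpha$ determine $f$, there are $O(B^{1/2+\eps}N^{1+\iota})=O(N^{m-2})$ exceptions.
\end{proof}

\subsection{Finishing the Proof}
\begin{proof}[Proof of Theorem~\ref{reduction}]
By Lemma~\ref{criterion}, each $f$ to be counted has $(H_f)_2\not\supset P_2$, or has $H_f(\ell)\ne G(\ell)$ for some odd $\ell$. After discarding the exceptions in Proposition~\ref{largeprimes}, we may take $\ell\le\LL$ in the second alternative. A finite group of order $t$ has $O(t^{3/2})$ maximal subgroups~\cite{LPS}, so $G(\ell)$ has $\ell^{O(1)}$ of them. By Lemma~\ref{index} and the equality $H_f\Gamma=G$, the group $H_f$ therefore lies in one of $\LL$ groups $M$ to which Proposition~\ref{smallprimes} applies. The theorem follows, since $3/2-1/\sqrt6>12/11$.
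\end{proof}

\section{Proof of Theorem~\ref{entangled}}\label{disc}

Entanglement comes from covers of degree $2$, for which Proposition~\ref{determinant} is too weak. We instead adapt Ben-Porath's treatment~\cite{BP} of monic polynomials over $\ZZ$ with square discriminant. The slicing argument, the contraction of a volume form, and the auxiliary variables used below all come from that paper. The main addition is a parity argument across the embeddings of $K$, which absorbs the unknown rational factor in the discriminant.

\subsection{Background}

\begin{theorem}[Alp\"oge et al.~\cite{UBL}, as stated in {\cite[Theorem 2.16]{BP}}]\label{ubl}
For every $D\ge1$ there is a constant $C_D$ with the following property. Let $X\subset\Aff^s_{\overline\QQ}$, with $s\le D$, be cut out by polynomials of degree at most $D$. Then $X\cap\QQ^s$ is covered by at most $C_D$ irreducible closed subsets of $X$. Each is cut out by polynomials of degree at most $C_D$, and each is a point or a positive-dimensional variety not of general type.
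\end{theorem}

We use this only through the following consequence.

\begin{proposition}[{\cite[Proposition 3.6]{BP}}]\label{slices}
Let $Y$ be a geometrically irreducible affine variety over $\QQ$, and let $\pi\colon Y\to\Aff^s$ be a finite morphism. Suppose that $\kappa$ integral linear forms in the coordinates of $\pi$, where $1\le\kappa<\dim Y$, define a dominant map $Y\to\Aff^\kappa$ whose geometric generic fiber is irreducible and of general type. Then, outside a proper closed subset of $Y$, there are $O_{Y,\pi}(B^\kappa)$ points $y\in Y(\QQ)$ with $\pi(y)\in\ZZ^s\cap[-B,B]^s$.
\end{proposition}

\subsection{A Cover for the Entangled Polynomials}\label{entcover}
An integral basis identifies the Weil restriction of $V$ from $K$ to $\QQ$ with $\Aff^{km}$. Its complex points are tuples $(f^\sigma)$ indexed by the embeddings $\sigma\colon K\to\CC$. We construct a finite morphism $\pi\colon X\to\Aff^{km}$ over $\QQ$ such that every entangled $f$ lifts to $X(\QQ)$.

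If $K=\QQ$, let $X$ be the disjoint union of the two covers $y^2=\pm\Delta$.

Suppose that $K\ne\QQ$. For some $p_0$, the group $\Gal(K^{\cyc}/K)$ is the product of a topologically finitely generated group and $\prod_{p>p_0}\ZZ_p^\times$. The quadratic characters of the second factor come from $\QQ$. So the discriminants of entangled polynomials lie in finitely many cosets $\beta\,\QQ^\times K^{\times2}$. For each representative $\beta$, take the Weil restriction of $\beta y^2=\Delta$ and divide by the involution $y\mapsto-y$. Let $X$ be the disjoint union of these quotients. If $\Delta(f)=\beta tz^2$ with $t\in\QQ^\times$, then $y=\pm z\otimes\sqrt t$ is a rational point of $X$ above $f$.

On each component of $X_\CC$, the function $\Delta$ is a square if $k=1$, and all the products $\Delta(f^\sigma)\Delta(f^{\sigma'})$ are squares if $k\ge2$.

\subsection{Constructing a Pluricanonical Form}
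Let $Y\subset X$ be a geometrically irreducible closed subvariety of dimension $km-e$ on which no $a_n^\sigma\Delta(f^\sigma)$ vanishes identically. Put $\tau=e+k(1+\iota)$. For an integer $b\ge2$, put $h=2b-2$, and consider the finite morphism
\[
\pi'\colon Y\times\Aff^h\to\Aff^{km+2h},\qquad(y,z)\mapsto(\pi(y),z_1,\dots,z_h,z_1^b,\dots,z_h^b).
\]
Let $\overline Y$ be a smooth projective model of $(Y\times\Aff^h)_\CC$ on which $\pi'$ extends to a morphism to $\PP^{km+2h}$. Let $D$ be the pullback of the hyperplane at infinity.

\begin{lemma}\label{form}
The class $K_{\overline Y}+(\tau+2-1/b)D$ is $\QQ$-linearly equivalent to an effective divisor.
\end{lemma}
\begin{proof}
Let $E=\CC(\overline Y)$, and let $E'$ be obtained by adjoining the roots $\alpha_1^\sigma,\dots,\alpha_n^\sigma$ of every $f^\sigma$.

\emph{The form.} On the space with coordinates $\alpha_1,\dots,\alpha_n$, together with $a_n$ if $\iota=1$, consider
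\[
\omega=(a_n\,da_n)^{\iota}\wedge d\alpha_1\wedge\dots\wedge d\alpha_n.
\]
Put $\phi_0=1$ and $\phi_l(x)=a_nx^l+a_{n-1}x^{l-1}+\dots+a_{n-l}$ for $1\le l<n$. The vector fields
\[
\xi_l=\sum_j\phi_l(\alpha_j)\frac{\partial}{\partial\alpha_j}\quad(0\le l<n),\qquad\text{and}\qquad a_n\frac{\partial}{\partial a_n}\ \text{ if }\iota=1,
\]
are $S_n$-invariant. By Vandermonde's determinant, they form a frame where $a_n\Delta\ne0$.

Ordering the roots of the generic point of $Y$ gives a subvariety $\widetilde Y$ of the product of $k$ copies of this space. Its codimension is $e$ if $i\le2$, and $e+k$ if $i\ge3$. From the $k$ frames, choose vector fields that form a basis of the normal space at the generic point of $\widetilde Y$. If $i\ge3$, then $\sum_j\alpha_j^\sigma=0$ on $\widetilde Y$ for every $\sigma$, so we can and do include all $k$ copies of $\xi_0$. Let $e_\sigma$ be the number of chosen fields $\xi_l$ with $l\ge1$ in the factor $\sigma$. Then $\sum_\sigma e_\sigma\le e$.

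Let $\eta_\sigma$ be the contraction of $\omega$ with the fields chosen in the factor $\sigma$, pulled back to $E'$. Then
\[
\Omega=\bigwedge_\sigma\eta_\sigma\wedge dz_1\wedge\dots\wedge dz_h
\]
is a nonzero form of top degree. Let $\delta\in E'$ be a square root of one of the $\Delta(f^\sigma)$. The form $\omega$ is alternating, so by Section~\ref{entcover} every $\eta_\sigma/\delta$ is defined over $E$. Moreover $\delta\in E$ if $k=1$. In particular, $\Omega^{\otimes2}$ is a rational bicanonical form on $\overline Y$.

\emph{Logarithmic orders.} Let $v$ be the valuation of a prime divisor of $\overline Y$, extended to a $\QQ$-valued valuation of $E'$. The multiplicity $\mu\ge0$ of this divisor in $D$ is the largest pole order of a coordinate of $\pi'$. Choose local coordinates $t,t_2,t_3,\dots$ at a general point of the divisor, with $v(t)=1$. Write any differential form $\eta$ over $E'$ in terms of $dt/t,dt_2,dt_3,\dots$, and let $A(\eta)$ be the least valuation of a coefficient. Then
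\[
A(\eta\wedge\eta')\ge A(\eta)+A(\eta'),\qquad A(dw)\ge v(w)\quad(w\in E').
\]
The order of $\Omega^{\otimes2}$ along the divisor is $2A(\Omega)-2$, so we must show that
\begin{equation}\label{goal}
A(\Omega)-1\ge-(\tau+2-1/b)\mu.
\end{equation}

Fix $\sigma$ and drop it from the coefficients and roots. For every root $\alpha$ we have $v(\phi_l(\alpha))\ge-\mu$. This is clear if $v(\alpha)\ge0$ or $l=0$, and otherwise it follows from
\[
\phi_l(\alpha)=-(a_{n-l-1}\alpha^{-1}+\dots+a_0\alpha^{l-n}).
\]
Put $\nu=\sum_j\max(0,-v(\alpha_j))$. Gauss's lemma gives $v(a_n)-\nu\ge-\mu$. Expanding the contraction, we find
\begin{equation}\label{eta}
A(\eta_\sigma)\ge2v(a_n)-\nu-e_\sigma\mu\ge v(a_n)-(1+e_\sigma)\mu\ge-(1+\iota+e_\sigma)\mu.
\end{equation}

\emph{The case $\mu>0$.} If no $z_j$ has a pole, then~\eqref{eta} gives $A(\Omega)-1\ge-(\tau+1)\mu$. If some $z_j$ has a pole, then $\mu\ge b$. Since $v(z_j)\ge-\mu/b$ for all $j$, we then get $A(\Omega)-1\ge-\tau\mu-(h+1)\mu/b$. Both bounds imply~\eqref{goal}.

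\emph{The case $\mu=0$.} Now~\eqref{eta} gives $A(\eta_\sigma)\ge v(a_n^\sigma)\ge0$. We claim that $A(\Omega)>0$. This is clear if some $v(a_n^\sigma)$ is positive. Otherwise the $a_n^\sigma$ are units and all the roots are regular at $v$. Then $\Omega$ is a regular top form along the corresponding divisor of $E'$, and again $A(\Omega)>0$.

If $v(\delta)\in\ZZ$, then $A(\Omega)$ is an integer, so $A(\Omega)\ge1$. Otherwise $k\ge2$ and $v(\delta)\in\frac12+\ZZ$. Each $A(\eta_\sigma)$ is then a nonnegative element of $\frac12+\ZZ$, so $A(\Omega)\ge k/2\ge1$. This proves~\eqref{goal}.
\end{proof}

\subsection{Finishing the Proof}
\begin{proof}[Proof of Theorem~\ref{entangled}]
Let $\Sigma\subset X(\QQ)$ be the set of points above integral elements of $U(K)$. We show by induction on dimension that each closed subvariety $Y\subset X$ contains $O_Y(N^{m-(r-1)/2}B^\eps)$ points of $\Sigma$ above $U(B)$. We may assume that $Y$ is irreducible and that $\Sigma\cap Y$ is dense in it. Then $Y$ is geometrically irreducible and Lemma~\ref{form} applies.

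Take $b$ large and $\kappa=\tau+2$, so that $\kappa<\dim\overline Y$. By Bertini's theorem, the preimage in $\overline Y$ of an intersection of $\kappa$ general hyperplanes is smooth and irreducible. Its canonical class is the restriction of $K_{\overline Y}+\kappa D$. By Lemma~\ref{form}, this is the sum of an effective class and the big class $D/b$, so the preimage is of general type. Proposition~\ref{slices} therefore applies to $\pi'$, with sufficiently general integral linear forms.

For $y$ outside a proper closed subset of $Y$, the resulting exceptional set meets $\{y\}\times\Aff^h$ inside a hypersurface of bounded degree. So $\gg B^{h/b}$ of the $z\in\ZZ^h$ with $|z_j|\le B^{1/b}$ avoid it. Hence, outside a proper closed subset, $Y$ contains
\[
O(B^{\kappa-h/b})=O(B^{e+k(1+\iota)+2/b})
\]
of the points in question. The trivial bound is $O(B^{km-e})$. The smaller of the two exponents is at most their average, which is $km-k(r-1)/2+1/b$. The closed subset is covered by the induction hypothesis.
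\end{proof}

\subsection{Avoiding Theorem~\ref{ubl} in Large Genus}
The following weaker bound also suffices for Theorem~\ref{main}. We have not tried to optimize the range of $g$.

\begin{proposition}\label{sieve}
If $g\ge10^5$, then $O(N^{m-13/12+\eps})$ elements of $U(B)$ are entangled. The proof does not use Theorem~\ref{ubl}.
\end{proposition}

As in~\cite{Eight}, we combine the differenced square sieve of Heath-Brown and Pierce~\cite{HBP} with a vanishing theorem for cohomology. Fewer characters are available when $K\ne\QQ$, so we difference five times. Recall that the Gowers norm of a real function $\psi$ on a finite affine space is defined by
\[
\|\psi\|_{U^5}^{32}=\mathop{\mathbb E}_{f,h_1,\dots,h_5}\ \prod_{w\in\{0,1\}^5}\psi(f_w),\qquad f_w=f+\sum_jw_jh_j.
\]

\begin{lemma}\label{gowers}
If $g\ge10^5$, the Legendre symbol $\psi=\left(\frac{\Delta}{p}\right)$ on $V(\FF_p)$ satisfies $\|\psi\|_{U^5}\ll p^{-7}$.
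\end{lemma}
\begin{proof}
Put $b=472$, so that $n\ge128b+2$. Let $\mathcal V$ be the space of all binary forms of degree $n$, and let $\PP=\PP(\mathcal V^6)$, with coordinates $f,h_1,\dots,h_5$. Let $\jmath\colon\mathcal U\to\PP$ be the inclusion of the open set where $\prod_w\Delta(f_w)\ne0$. Let $\mathcal F$ be the rank-one local system on $\mathcal U$ defined by the square root of this product. We first show that $H^l(\mathcal U_\CC,\mathcal F)=0$ for $l\le b$.

Fix forms $Q$ and $R$ with $QR$ squarefree, $\deg Q=32b+1$, and $\deg Q^2R=n-b$. Let $\Lambda\simeq\PP^b$ be the linear subspace on which $f=Q^2RS$, where $S$ runs over the forms of degree $b$ and the $h_j$ are general linear functions of $S$. By a dimension count, at every point of $\Lambda$ each $f_w$ with $w\ne0$ is nonzero and has index at most $b$.

Fix a point of $\Lambda$, and choose the coordinate $x$ so that all roots of the $f_w$ are finite. Some root $\alpha$ of $Q$ is neither a root of $S$ nor a multiple root of any $f_w$ with $w\ne0$. Near our point, let $F_{w,\beta}$ be the monic factor of $f_w$ that collects the roots near the multiple root $\beta$. Let $\phi$ be the product of all these factors except the quadratic $F_{0,\alpha}$. Then $\deg\phi\le128b+2\le n$ and $\phi(\alpha)\ne0$. The vector field $\dot f=\phi$, $\dot h_j=0$ leaves every other $F_{w,\beta}$ constant, and it is transverse to the smooth divisor where $F_{0,\alpha}$ has a double root. So the cone over $\mathcal U$ is locally a product, one factor being a punctured disc on which $\mathcal F$ has monodromy $-1$. It follows that $R\jmath_*\mathcal F$ vanishes on $\Lambda$, and
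\[
H^l(\mathcal U,\mathcal F)=H^l_c(\PP\setminus\Lambda,R\jmath_*\mathcal F).
\]
The complex $R\jmath_*\mathcal F[\dim\PP]$ is perverse, and $\PP\setminus\Lambda$ is covered by $\dim\PP-b$ affine open sets. By Artin's vanishing theorem, this group is zero for $l\le b$.

Poincar\'e duality, generic base change, and Deligne's bound now give $\|\psi\|_{U^5}^{32}\ll p^{-b/2}$ on $\mathcal V(\FF_p)$. The indicator function of $V$ is an average of affine-linear phases, so multiplying by it does not increase the norm. As $V$ has codimension at most $2$, renormalizing gives $\|\psi\|_{U^5}^{32}\ll p^{12-b/2}=p^{-7\cdot32}$ on $V(\FF_p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sieve}]
If $K=\QQ$, use the primes $p\equiv1\pmod4$, and put $\mathfrak m_p=(p)$. Otherwise use the primes $p$ that split completely in the field generated over $K$ by the $\sqrt\beta$ of Section~\ref{entcover}, and let $\mathfrak m_p$ be a product of two distinct primes of $K$ above $p$. Let $\mathcal P$ be the set of these $p$ with $N^{1/6}\le|\mathfrak m_p|\le2N^{1/6}$. Then $|\mathcal P|\gg N^{1/12}/\log N$.

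Let $\psi_p(f)$ be the quadratic residue symbol of $\Delta(f)$ modulo $\mathfrak m_p$. If $f\in U(B)$ is entangled, then $\psi_p(f)=1$ for all but $O(1)$ primes $p\in\mathcal P$. For a smooth compactly supported majorant $\Theta\ge0$ of the unit box, it therefore suffices to bound
\[
\sum_{f\in V(\OO_K)}\Theta(f/B)\Big(\frac1{|\mathcal P|}\sum_{p\in\mathcal P}\psi_p(f)\Big)^{26}.
\]
The terms in which every prime occurs an even number of times contribute $O(N^m|\mathcal P|^{-13})$. Every other term has the form $\psi_p\chi_1\cdots\chi_5$, where $\chi_j$ is a product of at most five symbols. It is periodic modulo an ideal $\mathfrak q_j$ prime to $p$, with $|\mathfrak q_j|\ll N^{5/6}$.

Replace $f$ by $f+h_1+\dots+h_5$, and average each $h_j$ over a complete residue system modulo $\mathfrak m_p$ with coordinates in $\mathfrak q_j$ and $\|h_j\|\ll B$. Then $\chi_j$ does not depend on $h_j$, and Fourier inversion separates the variables in $\Theta$ at bounded cost. Five applications of the Cauchy--Schwarz inequality bound the average by $O(\|\psi_p\|_{U^5})$, which is $O(N^{-7/6})$ by Lemma~\ref{gowers}. Only $O(N^m)$ values of $f$ occur, and the proposition follows.
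\end{proof}

\section{Proof of Theorem~\ref{main}}\label{final}

It remains to count the polynomials with a root. The argument is that of Chela~\cite{Chela}, adapted to our families and heights.

\begin{proposition}\label{roots}
In either ordering, the proportion of $u$ such that $f_u$ has a root in $K$ is $\gamma B^{-k}+O(B^{-k-\eta})$ for some $\gamma,\eta>0$. In the ordering by $\|u\|$, the constant $\gamma$ is given by~\eqref{constant}.
\end{proposition}
\begin{proof}
For $\alpha\in K$, put $T_\alpha=\Ht(\alpha)^k$, and let $R_\alpha$ be the number of parameters $u$ in our range with $f_u(\alpha)=0$. Suppose that $f=(x-\alpha)f_1\in U(B)$. By Gauss's lemma, the coefficients of $f_1$ lie in the ideal $(1,\alpha)^{-1}$. By multiplicativity of Mahler measure, they are $O(B/\max(1,|\sigma\alpha|))$ at each embedding $\sigma$. Since $f_1\ne0$, this forces $T_\alpha\ll N$, and it leaves $O(N/T_\alpha)$ choices for each coefficient. There are $m-1\ge3$ free coefficients, so
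\begin{equation}\label{tail}
R_\alpha\ll(N/T_\alpha)^{m-1}.
\end{equation}
There are $O(T^2)$ elements $\alpha$ with $T_\alpha\le T$. Hence those with $T_\alpha>T$ contribute $O(N^{m-1}/T)$.

The condition $f_u(\alpha)=0$ defines a hyperplane that is not contained in $\Delta=0$, and
\[
R_\alpha=\gamma_\alpha N^{m-1}+O\big(T_\alpha^{O(1)}N^{m-1}/B\big).
\]
For $\iota=0$, only $\alpha\in\OO_K$ occur, and this is a count of lattice points $(a_1,\dots,a_{r-1})$ in a convex body. For $\iota=1$, it is Schanuel's theorem for the height induced on the hyperplane, in the uniform form of~\cite[Theorem 3.1]{Wid}. We have $\gamma_0>0$, and~\eqref{tail} gives $\gamma_\alpha\ll T_\alpha^{1-m}$.

Two distinct hyperplanes share $O(N^{m-2})$ parameters, so the overlaps among the $\alpha$ with $T_\alpha\le T$ contribute $O(T^4N^{m-2})$. Taking $T=B^\eta$ with $\eta$ small, we find that the total is $N^{m-1}(\sum_\alpha\gamma_\alpha+O(B^{-\eta}))$. The denominator is a positive constant times $N^m(1+O(1/B))$. Finally, $\OO_K$ has asymptotically $2^{s_1}(2\pi)^{s_2}|d_K|^{-1/2}N$ elements with $\|a\|\le B$, which gives~\eqref{constant}.
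\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $f_u$ has a root in $K$, the Galois image has index at least $n>2$ in $G$, so $u$ is not maximal. By Theorems~\ref{reduction} and~\ref{entangled}, the other non-maximal $u$ form a proportion $O(B^{-12k/11})$, since $r\ge4$. Now apply Proposition~\ref{roots}.

In case (1) of Remark~\ref{dependence}, Proposition~\ref{sieve} can replace Theorem~\ref{entangled}. In case (2), Theorem~\ref{reduction} alone suffices.
\end{proof}

\section{Conjecture Regarding the Error Term}\label{open}

Theorem~\ref{main} determines the main term, but we do not expect the exponent $12/11$ to be optimal. The polynomials divisible by a fixed irreducible quadratic already form a proportion $\gg B^{-2k}$, and we know of no larger source of exceptions without a root.

\begin{conjecture}
In either ordering, the proportion of $u$ such that $u$ is not maximal and $f_u$ has no root in $K$ is $O(B^{-2k+\eps})$.
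\end{conjecture}

\begin{remark}
The large primes satisfy this bound by Proposition~\ref{largeprimes}. So do the entangled polynomials, by Theorem~\ref{entangled}, except possibly when $(g,i)=(2,3)$. We have not proved it for the covers in Proposition~\ref{smallprimes}.
\end{remark}

\begin{remark}
The density-$1$ statement of~\cite[Theorem 1.2]{LSTX} also applies to other rational families dominating the moduli of hyperelliptic curves. We make no claim about those: Lemma~\ref{braid} and Proposition~\ref{roots} both use the linear structure of the four standard families.
\end{remark}

\end{document}
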